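\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.5in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\kk{{\bf k}}
\def\OO{\mathcal{O}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\LL{\mathcal{L}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\fa{\mathfrak{a}}
\def\fv{\mathfrak{v}}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
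\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Birational geometry of normal toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension at least $3$ there are complex Fano manifolds which are not birational to any variety with a normal toric degeneration. A general hypersurface of degree $n+1$ in $\PP^{n+1}$, $n \geq 5$, is an example. We also give a rationally connected threefold none of whose smooth models deforms to a normal toric variety. Both results come from a structure theorem valid in every dimension and characteristic: a normal toric degeneration of $(X,L)$ induces a normal toric degeneration of the adjoint ring $\bigoplus H^0(Y, mK_Y + jL)$ of every normal model $Y \to X$. As a corollary, $X$ is birational to a Fano fibration which degenerates to a toric one.
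\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $R = \kk[{\bf x}]/I$ be a positively graded domain over an algebraically closed field $\kk$, and let $X = \Proj(R)$. A prime initial ideal $\In_w(I)$ coming from a maximal cone of the tropical variety of $I$ gives a flat degeneration of $X$ to a toric variety \cite{KM}. So does a full rank valuation on $R$ with finitely generated value semigroup \cite{Anderson}. These degenerations are most useful when the semigroup is normal. Then the toric variety is determined by a polytope, and the Hilbert function of $R$ counts lattice points. This is what happens for flag varieties and spherical varieties \cite{AB}; see \cite{Bossinger} for a survey.

Kaveh, Manon and Murata proved that every projective variety degenerates to a possibly non-normal $T$-variety of complexity $1$ \cite{KMM1}. For Cohen-Macaulay $R$ they showed in \cite{KMM2} that each codimension $1$ cone of the generic tropical variety gives such a degeneration, and that its coordinate ring is a polynomial ring over that of a curve section of $X$. If $R$ is also normal, then so is this ring. Thus a normal Cohen-Macaulay domain always comes within one step of a normal toric degeneration.

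In this paper we study what the last step requires. One condition is well known: $X$ must be rationally connected, because the smooth locus of a projective toric variety contains very free rational curves \cite{CS}. This is a condition on the function field of $X$, and one can ask whether it is the only one. That is, \emph{does every rationally connected variety have a birational model with a normal toric degeneration?} Over $\C$ the answer is yes in dimension at most $2$, where such varieties are rational. We show that it is no in all higher dimensions. The difficulty is that the models and their polarizations are unbounded, and the total space of a degeneration need not be $\Q$-Gorenstein. We overcome this by showing that any normal toric degeneration carries a minimal model program, which takes place inside its polytope.

We first fix terminology. A \emph{toric family} is a flat projective morphism $\X \to T$ to a smooth connected curve over $\kk$, with a relatively ample line bundle $\LL$, such that the scheme-theoretic fiber $X_0$ over a point $0 \in T$ is a normal toric variety. We write $O = \OO_{T,0}$, $F = \kk(T)$, and $t$ for a uniformizer of $O$. A projective variety $X$ over $\kk$ \emph{has a normal toric degeneration} if, for some ample line bundle $L$, the pair $(X,L) \otimes_\kk F$ is the generic fiber of a toric family. We do not ask that the family come from a valuation or an initial ideal.

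\begin{theorem}\label{main-birational}
Let $\kk = \C$.
\begin{enumerate}
\item Let $V$ be a general double cover of $\PP^n$ branched in degree $2n$, with $n \geq 3$, or a general hypersurface of degree $n+1$ in $\PP^{n+1}$, with $n \geq 5$. Then no projective variety birational to $V$ has a normal toric degeneration.
\item Let $V$ be a general complete intersection of degrees $12$ and $14$ in $\PP(2,3,4,5,6,7)$. Then no smooth projective variety birational to $V$ occurs as a fiber of a toric family.
\end{enumerate}
\end{theorem}

All of these $V$ are Fano, hence rationally connected. The hypersurfaces in (1) have normal Cohen-Macaulay coordinate rings. So the complexity of the normal degenerations in \cite{KMM2} cannot be lowered, even if we allow any presentation of any graded domain whose $\Proj$ is birational to $V$. These hypersurfaces do occur in a non-isotrivial family with the normal toric variety $x_0^{n+1} = x_1 \cdots x_{n+1}$. Part (2) shows that even this can fail.

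To state the structure theorem we need some combinatorics. Let $M$ be a lattice of rank $d \geq 1$ with dual $N$, let $\sigma \subset M_\R$ be a pointed rational polyhedral cone of dimension $d$, and let $S = \sigma \cap M$. Let $\nu_1, \ldots, \nu_r \in N$ be the primitive inner normals of the facets of $\sigma$. We call $\Psi \subset N \setminus \{0\}$ \emph{admissible} if
$$\{\nu_1, \ldots, \nu_r\} \subseteq \Psi \subseteq \conv(0, \nu_1, \ldots, \nu_r).$$
There are finitely many admissible sets. Each defines a normal affine semigroup
$$\Gamma_\Psi = \{(u,m) \in M \times \Z_{\geq 0} \mid \psi(u) \geq m \text{ for all } \psi \in \Psi\},$$
whose part with $m = 0$ is $S$. For a toric family of relative dimension $n \geq 1$ we take $M = \Z^n \times \Z$, with last coordinate $\deg$, and we let $\sigma$ be the cone over the polytope $P \subset \R^n \times \{1\}$ of $\LL|_{X_0}$.

Consider the classical example in which $X_0 \subset \PP^5$ is the cone over the rational normal quartic. In coordinates $(a,b,j)$ on $M$ the normals are $a$, $b$ and $4j - a - 4b$. The surface $X_0$ deforms to $(\PP^2, \OO(2))$. There $h^0(mK + jL)$ is the number of lattice points of degree $j$ on which all three normals are at least $m$. It also deforms to $(\PP^1 \times \PP^1, \OO(1,2))$. There the count is correct once we add the inequality $j - b \geq m$. Note that $j-b$ is a quarter of the sum of the first and third normals. Our second theorem says that a formula of this kind always holds, and that it holds at the level of rings.

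\begin{theorem}\label{main-adjoint}
Let $\kk$ have any characteristic, and let $(X,L)$ be the generic fiber of a toric family. Let $Y \to X$ be a projective birational morphism with $Y$ normal. Then there are an admissible set $\Psi$ and a finitely generated bigraded $O$-algebra $B$, free as an $O$-module, such that
$$B \otimes_O F = \bigoplus_{m, j \geq 0} H^0(Y, mK_Y + jL), \qquad B/tB \cong \kk[\Gamma_\Psi].$$
In particular the adjoint ring of $Y$ is finitely generated, and
\begin{equation}\label{eq-count}
h^0(Y, mK_Y + jL) = \#\{u \in M \mid \deg(u) = j,\ \psi(u) \geq m \text{ for all } \psi \in \Psi\}.
\end{equation}
\end{theorem}

Here $K_Y$ is only a Weil divisor, and we write $L$ also for its pullback. Varying the ratio $m/j$ gives the models in the minimal model program with scaling of $L$. The last of these is a Fano fibration.

\begin{corollary}\label{cor-fibration}
Let $X$ be a projective variety of positive dimension over $\kk$ which has a normal toric degeneration with respect to $L$. Let $Y \to X$ be projective and birational with $Y$ normal.
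\begin{enumerate}
\item There is a largest ratio $\tau = m/j$ with $H^0(Y, mK_Y + jL) \neq 0$. For each rational $s \in [0, \tau]$, the $\Proj$ of the section ring of $L + sK_Y$ is a variety $X^s$ with a normal toric degeneration.
\item For $s < \tau$ the map $Y \dashrightarrow X^s$ is a birational contraction, and $\dim X^\tau < \dim X$.
\item For $s$ slightly less than $\tau$ there is a surjective morphism $X^s \to X^\tau$ with $-K_{X^s}$ $\Q$-Cartier and relatively ample. The same holds for the total spaces of the two degenerations.
\end{enumerate}
\end{corollary}

The corollary applies again to $X^\tau$, so $X$ is built birationally from a sequence of Fano fibrations with normal toric degenerations. In the language of \cite{KM, KMM2} we have the following. Here $\fv_w$ is the weight quasivaluation of a rational vector $w$, so that $\gr_w(R) \cong \kk[{\bf x}]/\In_w(I)$.

\begin{corollary}\label{cor-khovanskii}
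Suppose that $\gr_w(R) \cong \kk[S]$. Then $\fv_w$ extends to a valuation on the canonical algebra $\bigoplus_{m \geq 0} \omega_R^{(m)}$ which has a finite Khovanskii basis. Its associated graded algebra is $\kk[\Gamma_\Psi]$ for an admissible $\Psi$.
\end{corollary}

\begin{remark}
For $Y$ smooth in characteristic $0$, the finite generation of the adjoint ring is a case of \cite{BCHM}. What we need for Theorem \ref{main-birational} is the description of its special fiber. The proof of Theorem \ref{main-adjoint} uses neither the minimal model program nor resolution of singularities, which is why it works in positive characteristic in all dimensions. Its closest ancestor is the theorem of Koll\'ar and Shepherd-Barron \cite[Section 3]{KSB} that deformations of complex quotient surface singularities come from $\Q$-Gorenstein deformations of finitely many partial resolutions. Admissible sets play the role of these partial resolutions. See \cite{ACF} for deformations of toric singularities in higher dimension, and \cite{ST} for Frobenius methods in families whose total space is not $\Q$-Gorenstein.
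\end{remark}

\begin{remark}
The plan of restricting an algebra to a divisor and exploiting a saturation property there is due to Shokurov \cite{Shokurov}. The use of the trace of Frobenius for this purpose follows \cite{Schwede, HX}. The varieties in Theorem \ref{main-birational} come from rigidity theorems of Pukhlikov \cite{Pukhlikov} and Okada \cite{Okada}. For degenerations of $V$ itself, part (1) follows from a known comparison of log canonical thresholds (see \cite{Cheltsov}), which we repeat at the end of the proof. The new point is to reach all birational models. We make no claim about degenerations to non-normal toric varieties.
\end{remark}

\section{Pluricanonical forms and trace maps}\label{sec-trace}

A \emph{divisor over} a variety is a prime divisor on a normal variety projective and birational over it, identified with its valuation. A rational $m$-canonical form is a rational section of the $m$-th tensor power of the sheaf of top forms over $\kk$. It has a well-defined order $\ord_E$ along each such divisor $E$.

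Throughout this section $A$ is a finitely generated normal domain over $\kk$, and $t \in A$ is a nonzero element with $A/tA = \kk[S]$. We write $U_0 = \Spec(\kk[S]) \subset \Spec(A)$. We also fix a finite set $\E$ of exceptional divisors over $\Spec(A)$, with $\ord_E(t) = 0$ for all $E \in \E$.

\begin{definition}
For $m \geq 0$, let $B_m$ be the module of rational $m$-canonical forms which are regular along every prime divisor of $\Spec(A)$ and along every $E \in \E$. We set $B(A, \E) = \bigoplus_{m \geq 0} B_m$.
\end{definition}

Each $B_m$ is a submodule of the reflexive power $\omega_A^{(m)}$, so it is finitely generated, and $B_0 = A$.

Let $z_1, \ldots, z_d$ be functions near the generic point of $U_0$ which lift coordinates on its torus. Then $z_1, \ldots, z_d, t$ are \'etale coordinates at that point. Write $dz = dz_1 \wedge \cdots \wedge dz_d$. The \emph{residue} of a form regular along $U_0$ is the usual adjunction map
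$$\res\big(f \cdot (dz \wedge dt)^m\big) = f|_{U_0} \cdot (dz)^m.$$
Let $\Omega = dz/(z_1 \cdots z_d)$ be the invariant form on the torus, and define $\fa_m$ by
$$\res(B_m) = \fa_m \cdot \Omega^m.$$
We write $\chi^u$ for the monomial with exponent $u \in M$. The \emph{exponents} of a Laurent polynomial are those of the monomials appearing in it.

\begin{lemma}\label{lem-residue}
The $\fa_m$ are ideals of $\kk[S]$, and $B(A,\E)/tB(A,\E) \cong \bigoplus_m \fa_m$. Moreover:
\begin{enumerate}
\item[(a)] $\fa_0 = \kk[S]$, $\fa_1 \neq 0$, and $\fa_l \fa_m \subseteq \fa_{l+m}$.
\item[(b)] Every exponent $u$ of an element of $\fa_m$ satisfies $\nu_i(u) \geq m$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $t$ is smooth at the smooth points of $U_0$, so the residue of an element of $B_m$ is regular on the smooth locus of $U_0$. The form $\Omega$ generates the top forms on the torus and has a simple pole along each toric divisor. This gives $\fa_m \subseteq \kk[S]$ and (b).

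The residue is multiplicative. If $\res(\eta) = 0$ then $\eta/t \in B_m$, because $t$ is a unit along all the other divisors in the definition of $B_m$. Finally, the centers of the divisors in $\E$ do not contain $U_0$. Hence $B_1$ agrees with $\omega_A$ at the generic point of $U_0$, and $\fa_1 \neq 0$.
\end{proof}

Now suppose that $\kk$ has characteristic $p > 0$, and let $q$ be a power of $p$. We recall the trace map, or iterated Cartier operator (see \cite[Section 1.3]{BK}). Let $y = (y_1, \ldots, y_e)$ be a separating transcendence basis of a function field over $\kk$. Each element of the field is uniquely a sum $f = \sum_a f_a^q y^a$ over exponents with $0 \leq a_i < q$. For $m \geq 0$ we set
\begin{equation}\label{eq-trace}
\Tr_q\big(f \cdot (dy)^{qm+1}\big) = f_{(q-1, \ldots, q-1)} \cdot (dy)^{m+1}.
\end{equation}
For $m = 0$ this is the usual trace, which does not depend on $y$. Since $\Tr_q(h^q \eta) = h \Tr_q(\eta)$, the same is true for every $m$. If the $y_i$ are \'etale coordinates at the generic point of a divisor, then the $y^a$ form a basis of the local ring over its subring of $q$-th powers. Hence $\Tr_q$ preserves regularity along any divisor.

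On the torus, \eqref{eq-trace} reads $\Tr_q(f \Omega^{qm+1}) = \Phi_q(f) \Omega^{m+1}$, where
$$\Phi_q\Big(\sum_u c_u \chi^u\Big) = \sum_u c_{qu}^{1/q} \chi^u.$$

\begin{lemma}\label{lem-stable}
In characteristic $p$ the ideals $\fa_m$ also satisfy:
\begin{enumerate}
\item[(c)] $\Phi_q(\fa_{qm+1}) \subseteq \fa_{m+1}$ for all $m \geq 0$ and all powers $q$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta = f \cdot (dz \wedge dt)^{qm+1} \in B_{qm+1}$. Since the trace preserves regularity, $\Tr_q(t^{q-1}\eta)$ lies in $B_{m+1}$. Write $f = \sum f_{a,b}^q z^a t^b$ with $0 \leq a_i, b < q$ and $f_{a,b}$ regular along $U_0$. Only the term with $a = (q-1, \ldots, q-1)$ and $b = 0$ contributes to $\Tr_q(t^{q-1}\eta)$. The restriction of the same term computes $\Tr_q(\res \eta)$. Thus $\res \Tr_q(t^{q-1} \eta) = \Tr_q(\res \eta)$.
\end{proof}

\section{Proof of main theorems}

No torus is assumed to act on $A$, so there is no a priori reason for the ideals $\fa_m$ to be monomial. We show that properties (a), (b) and (c) force this, and force finite generation as well.

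We use two standard facts. First, suppose a semigroup $\Gamma$ generates a lattice $\Lambda$, and $z \in \Lambda$ is interior to the cone spanned by $\Gamma$. Then for each $z' \in \Lambda$ we have $qz + z' \in \Gamma$ for all large integers $q$. Indeed, we may assume that $\Gamma$ is finitely generated, and then it contains a translate of its saturation. Second, a concave function on an open convex set is differentiable on a dense subset, and supergradients at points tending to a point of differentiability tend to the gradient there \cite[Corollary 24.5.1 and Theorem 25.5]{Rockafellar}.

\begin{proposition}\label{prop-key}
Let $\kk$ have characteristic $p$, and let $\fa_m \subseteq \kk[S]$, $m \geq 0$, be ideals satisfying \textup{(a), (b)} and \textup{(c)}. Then there is an admissible $\Psi$ such that each $\fa_m$ is spanned by the $\chi^u$ with $(u,m) \in \Gamma_\Psi$.
\end{proposition}

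\begin{proof}
Let $\Gamma = \{(u,m) \mid \chi^u \in \fa_m\}$. This is a semigroup containing $S \times \{0\}$. We use the following rule to produce elements of $\Gamma$.

\smallskip
\noindent $(*)$ \emph{Let $a$ be an exponent of some $f \in \fa_m$, and let $(x,l) \in M \times \Z_{\geq 0}$. If $(qx - a,\, ql + 1 - m) \in \Gamma$ for all large powers $q$ of $p$, then $(x, l+1) \in \Gamma$.}
\smallskip

\noindent
Indeed, $\chi^{qx-a} f \in \fa_{ql+1}$. For large $q$ no other exponent of $f$ is congruent to $a$ modulo $qM$. So $\Phi_q(\chi^{qx-a}f)$ is a nonzero scalar multiple of $\chi^x$, and (c) applies.

\emph{Step 1: $\Gamma$ is described by an integer-valued concave function.} Let $\sigma^\circ$ be the interior of $\sigma$. Applying $(*)$ with $0 \neq f \in \fa_1$ and $l = 0$, we get $(x,1) \in \Gamma$ for all $x \in \sigma^\circ \cap M$. In particular $\Gamma$ generates $M \times \Z$. Let $C$ be the closed convex cone spanned by $\Gamma$, and for $y \in \sigma^\circ$ put
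$$g(y) = \max\{s \mid (y,s) \in C\}.$$
The function $g$ is concave and homogeneous of degree $1$, and $0 < g \leq \min_i \nu_i$ by (b). The interior of $C$ consists of the $(y,s)$ with $y \in \sigma^\circ$ and $0 < s < g(y)$.

Let $x \in \sigma^\circ \cap M$ and let $l$ be an integer with $0 < l < g(x)$. Then $(qx, ql+1) \in \Gamma$ for large $q$, and $(*)$ with $f = 1 \in \fa_0$ gives $(x,l+1) \in \Gamma$. We already know this for $l = 0$. Taking $l$ to be the largest integer less than $g(x)$, we find $g(x) = l+1$. Therefore
\begin{equation}\label{eq-g}
g(x) \in \Z, \quad \text{and} \quad (x,m) \in \Gamma \iff 0 \leq m \leq g(x).
\end{equation}

\emph{Step 2: $g$ is piecewise linear.} This adapts Thurston's argument that a norm with integer values on a lattice is polyhedral \cite{Thurston}. Let $g$ be differentiable at $y$, with gradient $\psi \in N_\R$. Choose $u_k \in M$ at bounded distance from $ky$, for $k = 1, 2, \ldots$, and fix $e \in M$. For large $k$ the integer $g(u_k + e) - g(u_k)$ lies between the values on $e$ of supergradients at $u_k$ and at $u_k + e$. By homogeneity these are also supergradients at $u_k/k$ and $(u_k+e)/k$, so they tend to $\psi$. Hence $\psi(e) \in \Z$, that is, $\psi \in N$.

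We have $\psi \geq g > 0$ on $\sigma^\circ$ and $\psi(y) = g(y)$. So $\psi = \sum \lambda_i \nu_i$ with $\lambda_i \geq 0$, and
$$g(y) = \sum \lambda_i \nu_i(y) \geq \Big(\sum \lambda_i\Big) g(y).$$
Thus $\psi$ is a nonzero lattice point of $\conv(0, \nu_1, \ldots, \nu_r)$. The set $\Psi_0$ of all gradients is therefore finite, and $g = \min_{\psi \in \Psi_0} \psi$ by density and continuity. The set $\Psi = \Psi_0 \cup \{\nu_1, \ldots, \nu_r\}$ is admissible. Using \eqref{eq-g} over $\sigma^\circ$ and (b) over the boundary of $\sigma$, we get $\Gamma = \Gamma_\Psi$.

\emph{Step 3: the $\fa_m$ are monomial.} Let $a$ be an exponent of $f \in \fa_m$, and suppose $(a,m) \notin \Gamma_\Psi$. By (b), we have $\psi(a) \leq m-1$ for some $\psi \in \Psi_0$. At a point where $\psi$ is the gradient of $g$, it is the only element of $\Psi_0$ attaining the minimum. This is an open condition, so it also holds at some $x \in \sigma^\circ \cap M$. Put $l = g(x) = \psi(x) \geq 1$. For large $q$ we have $qx - a \in \sigma^\circ$ and
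$$g(qx - a) = ql - \psi(a) \geq ql + 1 - m \geq 0.$$
By \eqref{eq-g} and $(*)$ it follows that $(x, l+1) \in \Gamma$. This contradicts $g(x) = l$.
\end{proof}

\begin{proposition}\label{prop-affine}
Let $A$, $t$ and $\E$ be as in Section \ref{sec-trace}, with $\kk$ of any characteristic. Then the residue induces an isomorphism $B(A,\E)/tB(A,\E) \cong \kk[\Gamma_\Psi]$ for some admissible $\Psi$.
\end{proposition}

\begin{proof}
In positive characteristic this follows from Lemmas \ref{lem-residue} and \ref{lem-stable} and Proposition \ref{prop-key}.

In characteristic $0$, choose a projective birational morphism $\Y \to \Spec(A)$, with $\Y$ normal, on which all members of $\E$ appear. Choose a finitely generated subring $\Lambda \subset \kk$ over which $A$, $t$, the identification $A/tA = \kk[S]$, the morphism and its exceptional divisors are defined. After localizing $\Lambda$, the geometric fibers over all closed points of $\Spec(\Lambda)$ satisfy our hypotheses, with the same semigroup $S$. So each closed point determines an admissible set. As there are only finitely many admissible sets, some $\Psi$ occurs on a dense set $Z$ of closed points.

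Now fix $m$. Let $G$ be the sum of the exceptional divisors of $\Y$ which are not in $\E$. Choose $l$ so large that $H^0(\Y, mK_\Y + lG + l\sum_{E \in \E} E) = \omega_A^{(m)}$. This equality implies $B_m = H^0(\Y, mK_\Y + lG)$. By generic freeness and generic base change, the formation of these three modules, and of the image of the residue map, commutes with passing to the fibers over a dense open subset of $\Spec(\Lambda)$. This open set depends on $m$, but it meets $Z$ in a dense set. So $\fa_m$ and the monomial ideal $\langle \chi^u \mid (u,m) \in \Gamma_\Psi \rangle$ have the same reduction at a dense set of closed points. Applying generic freeness to the quotient of their sum by each of them, we see that they are equal.
\end{proof}

Now we prove Theorem \ref{main-adjoint} and Corollary \ref{cor-khovanskii}.

\begin{proof}[Proof of Theorem \ref{main-adjoint}]
Since $X_0$ is a normal Cartier divisor, we may shrink $T$ so that $\X$ is a normal variety, $T$ is affine, and $t$ is a regular function vanishing only at $0$. Let $A = \bigoplus_{j \geq 0} H^0(\X, \LL^j)$. Nef line bundles on a projective toric variety have no higher cohomology, so $A/tA = \kk[S]$.

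Outside a set of codimension $n+1 \geq 2$, the variety $\Spec(A)$ is a $\mathbb{G}_m$-bundle over $\X$. The exceptional divisors of $Y \to X$ are divisors over $\X$ which dominate $T$. Let $\E$ be the set of their pullbacks to this bundle. Then each $B_m$ is graded. If $z$ is a local generator of $\LL$, viewed as a fiber coordinate, then a rational $m$-canonical form of degree $j$ on the bundle is the product of $z^j (dz/z)^m$ with a rational $m$-canonical form on $\X$. So the degree $j$ part of $B_m$ is the module of $\LL^j$-valued $m$-canonical forms which are regular along the prime divisors of $\X$ and of $Y$.

Let $B = \bigoplus B_{m,j}$ be the localization of $B(A,\E)$ at $0 \in T$. Each $B_{m,j}$ is a finitely generated torsion-free $O$-module, hence free, and $B_{m,j} \otimes F = H^0(Y, mK_Y + jL)$. By Proposition \ref{prop-affine} we have $B/tB \cong \kk[\Gamma_\Psi]$. Here $(u,m)$ has bidegree $(m, \deg u)$, because $t$ and $\Omega$ are $\mathbb{G}_m$-invariant. This gives \eqref{eq-count}, and shows that $B_{m,j} = 0$ for $j < 0$. By Nakayama's lemma applied to each $B_{m,j}$, bihomogeneous lifts of generators of $\Gamma_\Psi$ generate $B$ over $O$.
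\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-khovanskii}]
Scale $w$ to be integral, and form the Rees algebra $A = \bigoplus_{i \in \Z} \{f \in R \mid \fv_w(f) \geq i\}\, t^{-i}$. It is finitely generated and $A/tA = \gr_w(R)$. The ring $R$ is normal because $\gr_w(R)$ is. Then $A$ is normal, because $A[t^{-1}] = R[t^{\pm 1}]$ is normal and $A/tA$ is reduced.

Let $B = B(A, \emptyset)$. After inverting $t$, the module $B_m$ becomes $\omega_R^{(m)}[t^{\pm 1}] (dt)^m$. It is graded both by degree and by powers of $t$, and its part of a given degree is a finitely generated $\kk[t]$-module. Hence $B$ is the Rees algebra of a filtration of the canonical algebra of $R$, which is finite in each degree and extends that of $\fv_w$. The associated graded algebra is $B/tB \cong \kk[\Gamma_\Psi]$. This is a finitely generated domain, so the filtration comes from a valuation with a finite Khovanskii basis.
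\end{proof}

Next we pass from the ring $B$ to its models. The arguments are standard in the theory of finitely generated divisorial rings. We include them because our divisors need not be $\Q$-Cartier.

\begin{proof}[Proof of Corollary \ref{cor-fibration}]
Apply Theorem \ref{main-adjoint} to $Y \otimes F$. We call $m/j$ the \emph{slope} of $B_{m,j}$. Put
$$P_s = \{u \in P \mid \psi(u) \geq s \text{ for all } \psi \in \Psi\}.$$
The largest $s$ with $P_s \neq \emptyset$ is a positive rational number, and by \eqref{eq-count} it is $\tau$. For rational $s \in [0,\tau]$ let $\X^s$ be the $\Proj$ of the $O$-subalgebra of $B$ of slope $s$. It is flat and projective over $O$. Its generic fiber is $X^s \otimes F$, and its special fiber is the normal toric variety of $P_s$. In particular it is normal. Spreading it out over a neighborhood of $0 \in T$ proves (1).

Suppose that $\dim X^\tau = \dim X$. Then a multiple of $D = L + \tau K_Y$ defines a generically finite rational map. So along each prime divisor of $Y$ some nonzero section of a multiple of $D$ vanishes. Multiplying such sections, we get $H^0(Y, jD + K_Y) \neq 0$ for some $j > 0$ with $j\tau \in \Z$. This contradicts the maximality of $\tau$.

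Let $s < \tau$. The subalgebra of slope $s$ contains $\eta B_{0,j}$ for some $\eta \neq 0$ and some large $j$. So $\X^s$ is birational to $\X$. Let $\D$ be the set of divisors along which regularity is imposed in the definition of $B$. Fix a sufficiently divisible $(m,j)$ of slope $s$, so that $B_{m,j}$ generates an ample line bundle $\OO(1)$ on $\X^s$. We claim that every prime divisor $G$ of $\X^s$ lies in $\D$, and that some form in $B_{m,j}$ does not vanish along $G$.

Suppose this fails for $G$. Let $\F \subseteq \OO_{\X^s}(G)$ be the subsheaf of functions which are regular along all $E \in \D \setminus \{G\}$. Each member of $\D$ has a center on $\X^s$, and only finitely many are exceptional. So $\F$ is coherent, and it is strictly larger than $\OO_{\X^s}$ at the generic point of $G$. By our assumption on $G$, for large $l$ we have
$$H^0(\X^s, \F(l)) \subseteq B_{lm,lj} = H^0(\X^s, \OO(l)).$$
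This is impossible, since $\F(l)$ is globally generated. The claim proves (2). It also shows that $\OO(1) = \OO(mK + jL)$ on $\X^s$, where $K$ is the canonical divisor and $L$ now denotes the birational transform of a divisor of $\LL$.

Finally, choose bihomogeneous generators of $B$, and let $s_0$ be the largest of their slopes which is less than $\tau$. Let $s_0 < s < \tau$. Every monomial of slope $s$ in the generators involves a generator $f$ of slope at most $s_0$ and a generator $g$ of slope $\tau$. Conversely, for any such $f$ and $g$, some $f^a g^b$ with $a, b > 0$ has slope $s$. Hence $\X^s$ is glued from the spectra of the bidegree $(0,0)$ parts of the rings $B[1/fg]$. So it does not depend on $s$, and we call it $\X'$. The divisor $L + sK$ on $\X'$ is $\Q$-Cartier and ample for all rational $s \in (s_0,\tau)$. Hence $K$ and $L$ are $\Q$-Cartier. The section $g$ does not vanish on the chart of $fg$. So the generators of slope $\tau$ define a surjective morphism $\X' \to \X^\tau$, and $L + \tau K$ is a pullback under it. Since $(\tau - s)(-K) = (L + sK) - (L + \tau K)$, the divisor $-K$ is relatively ample. This proves (3).
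\end{proof}

To prove Theorem \ref{main-birational} we take $\kk = \C$ and recall four results. For singularities of pairs we follow \cite{KoM}.

\begin{theorem}[{\cite[Theorem 2]{Pukhlikov}}]\label{thm-Pukhlikov}
Let $V$ be as in Theorem \ref{main-birational}(1), so that $V$ is smooth with $\operatorname{Pic}(V) = \Z K_V$. For every $l \geq 1$ and every $D \in |-lK_V|$, the pair $(V, \frac{1}{l}D)$ is canonical. In particular $V$ is birationally superrigid, and so not rational.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.50]{KoM}}]\label{thm-inversion}
Let $W_0$ be a normal klt Cartier divisor in a normal $\Q$-Gorenstein variety $W$. Let $\Delta$ be an effective $\Q$-Cartier divisor whose support does not contain $W_0$. If $(W_0, \Delta|_{W_0})$ is klt (respectively, log canonical), then $(W, W_0 + \Delta)$ is plt (respectively, log canonical) near $W_0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2, family No.~60]{Okada}}]\label{thm-Okada}
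Let $V$ be as in Theorem \ref{main-birational}(2). Then $V$ is a $\Q$-factorial terminal Fano threefold of Picard number $1$ with $\OO_V(-K_V) = \OO_V(1)$, and the total space of any Mori fiber space birational to $V$ is isomorphic to $V$.
\end{theorem}

\begin{theorem}[{\cite{Siu, Paun}}]\label{thm-Siu}
In a smooth projective family over a connected curve, with a relatively ample line bundle $L$, the number $h^0(mK + jL)$ is the same on all fibers, for each $m, j \geq 1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main-birational}]
(1) Suppose that $X$ is birational to $V$ and has a normal toric degeneration with respect to $L$. Replacing $\LL$ by a power, we may assume that $L$ is very ample. Let $Y$ be a smooth projective variety with birational morphisms to both $X$ and $V$. A general member of $|L|$ on $Y$ is the strict transform of some $D \in |-\mu K_V|$, where $\mu$ is a positive integer. By Theorem \ref{thm-Pukhlikov}, the divisor $\mu K_Y + L$ is linearly equivalent to an effective divisor which is exceptional over $V$. Pushing forward to $V$ shows that there are no sections of slope greater than $\mu$. So $\tau = \mu$, and the subalgebra of $B$ of slope $\tau$ is $O[\eta_0]$, where $\eta_0$ generates $B_{\mu,1}$. The section $\eta_0$ does not vanish along any prime divisor of $V \otimes F$.

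Let $\X'$ be the last model in the proof of Corollary \ref{cor-fibration}, with special fiber $X_0'$. Then $\eta_0$ vanishes nowhere on $\X'$. The variety $X_0'$ is normal, toric and $\Q$-Gorenstein, hence klt. Choose a sufficiently divisible $(m,j)$ with slope in $(s_0, \tau)$ and with $l = \mu j - m \geq 2$. The ratios $\theta = \eta/\eta_0^j$, for $\eta \in B_{m,j}$, are sections of $-lK_{\X'}$ without common zeros. They are also regular sections of $-lK$ on $V \otimes F$. Choose $\theta$ with general restriction to $X_0'$. By Bertini's theorem and Theorem \ref{thm-inversion}, applied after spreading out over $T$, the pair $(\X', X_0' + \frac{1}{l}\dv \theta)$ is plt near $X_0'$.

Consider the rational $l$-canonical form $\alpha = t^{-l}\theta^{-1}$. The discrepancy of a divisor $E$ for the pair above is $\frac{1}{l}\ord_E(\alpha)$. Let $V_0$ be the special fiber of $V_O = V \times \Spec(O)$. Its center on $\X'$ lies in $X_0'$. It is a different divisor from $X_0'$, because $V$ is not rational. So its discrepancy is greater than $-1$. On $V_O$ we can therefore write
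$$\tfrac{1}{l}\dv(\alpha) = -\Delta - bV_0, \qquad b < 1,$$
where $\Delta$ is effective, does not contain $V_0$, and satisfies $l\Delta|_{V_0} \in |-lK_V|$. By Theorems \ref{thm-Pukhlikov} and \ref{thm-inversion}, the pair $(V_O, V_0 + \Delta)$ is log canonical near $V_0$. On the other hand, $X_0'$ has its center in $V_0$, and its discrepancy for this pair is
$$\tfrac{1}{l}\ord_{X_0'}(\alpha) - (1-b)\ord_{X_0'}(t) = -1 - (1-b) < -1.$$
This is a contradiction.

(2) Suppose that a smooth projective threefold $W$ birational to $V$ is a fiber of a toric family, and let $L = \LL|_W$. Since $W$ is uniruled, the minimal model program with scaling of $L$ ends with a Mori fiber space \cite{BCHM}. By Theorem \ref{thm-Okada} this is $V$ over a point. So there are a birational contraction $W \dashrightarrow V$ and a rational number $a > 0$ such that $K_V + aL_V$ is numerically trivial, where $L_V$ is the pushforward of $L$. Moreover, sufficiently divisible multiples of $K_W + aL$ and of $K_V + aL_V$ have the same sections. Choose such a multiple $m \geq 2$, with $j = ma \in \Z$ and $mK_V + jL_V \sim 0$. Then
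$$h^0(W, mK_W + jL) = 1, \qquad h^0(W, (m-1)K_W + jL) \leq h^0(V, -K_V) = 0.$$
The last equality holds because $\PP(2,3,4,5,6,7)$ has no coordinate of degree $1$. The family is smooth near $W$, so by Theorem \ref{thm-Siu} these two numbers are also $1$ and $0$ on the generic fiber. But the right side of \eqref{eq-count} is non-increasing in $m$. This contradicts Theorem \ref{main-adjoint}.
\end{proof}

\end{document}
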